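\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{qu}{Question}
\newtheorem{rem}{Remark}
\newtheorem*{assumption*}{Assumption}
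\numberwithin{equation}{section}

\title[Spreading beyond the Thouless rate]{Eigenfunction decay and quantum spreading beyond the Thouless rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Chern band in dimension two has Wannier functions that decay like $|x|^{-2}$, so that their second moment diverges only logarithmically. We show that disordered Chern insulators with heavy-tailed potentials are more delocalized than this by a power. For lattice models with Cauchy tails, the mean square displacement exceeds $t^{1/2-\eps}$ along a sequence of times, its time average exceeds $T^{1/4-\eps}$ for all large $T$, and no eigenbasis has mean decay $\cO(|x|^{-\alpha})$ with $\alpha>7/4$. We obtain power laws for every smooth single-site density with power tails of index less than two.
\end{abstract}

\maketitle

\section{Introduction}

An energy band with non-zero Chern number is not spanned by well localized orthonormal functions. For periodic systems in dimension two the strength of this obstruction is known exactly. Thouless \cite{T84} predicted that the best Wannier functions decay like $|x|^{-2}$. Such functions were constructed by Li--Dong--Ledwith--Khalaf \cite{LDLK} and, with full asymptotics, by Becker--Tao--Yang \cite{BTY}. This is a weak form of delocalization: the second moment diverges logarithmically and all lower moments are finite.

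Transport in a sample is governed by one particular basis, the eigenbasis of the disordered Hamiltonian. For low moments, the rigorous theory of that basis stops at the same threshold. Bellissard--van Elst--Schulz-Baldes \cite{BES} proved that a second moment diverges, with no rate. The power laws of Germinet--Klein--Schenker \cite{GKS} concern moments of order greater than $22$.

In this paper we pass the Thouless threshold by a power, for lattice models with heavy-tailed disorder. For Cauchy disorder we prove that the mean square displacement grows with upper exponent at least $1/2$, and that the mean decay exponent of the eigenfunctions is at most $7/4$.

\subsection{Background and main results}
Let $\cH=\ell^2(\ZZ^2;\CC^r)$, and let $\chi_x$ be the projection onto the site $x$. We consider
\[
H=H_0+V .
\]
Here $H_0$ is self-adjoint, has finite range, and commutes with magnetic translations, that is, with each lattice shift followed by a suitable diagonal unitary. The Haldane model and the Hofstadter model at any flux are examples. The potential $V$ is diagonal in the standard basis, and its entries are independent with a common density $\rho$.

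Let $u(x)=(x_1+ix_2)/|x_1+ix_2|$ and $u(0)=1$. If $P$ is an orthogonal projection and $[P,u]$ is compact, the \textbf{Chern number} $\Ch(P)$ is the Fredholm index of $PuP$ on $\Ran P$. For a Fermi projection $P_E=\one_{(-\infty,E]}(H)$ in a mobility gap, it is the Hall conductance up to sign \cite{BES,AG}.

\begin{assumption*}
\leavevmode
\begin{itemize}
\item[(T)] There are disjoint compact intervals $I_-,I_+$ of positive length and integers $n_-\neq n_+$ such that, for all $E\in I_\pm$,
\[
\EE\|\chi_xP_E\chi_0\|\le C\langle x\rangle^{-10},\qquad \Ch(P_E)=n_\pm\ \text{ almost surely}.
\]
\item[(D)] The density $\rho$ is smooth and, for some $a\in(0,2)$ and all $k$,
\[
C^{-1}\langle v\rangle^{-1-a}\le\rho(v)\le C\langle v\rangle^{-1-a},\qquad |\rho^{(k)}(v)|\le C_k\,\rho(v).
\]
\end{itemize}
\end{assumption*}

Condition (T) says that there are two different Hall plateaus. Condition (D) holds for all non-Gaussian symmetric stable laws. It holds with $a=1$ for the Cauchy law, and for any bounded or Gaussian random variable plus an arbitrarily small independent Cauchy variable. If $H_0$ has a spectral gap with non-zero Chern number, then (T) holds for all sufficiently weak disorder of type (D); see Proposition \ref{prop:example}. We put
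\[
\theta:=\min\Big\{\frac12,\ \frac1a-\frac12\Big\}>0,
\]
so that $\theta=1/2$ for Cauchy tails.

Let $J$ be the convex hull of $I_-\cup I_+$. Let $g$ be the constant $1$, or any real function in $C_c^\infty(\RR)$ that equals $1$ near $J$. The \textbf{moments} of a wave packet started at the origin, and their time averages, are
\[
M_p(t):=\sum_{x\in\ZZ^2}|x|^p\,\EE\|\chi_xe^{-itH}g(H)\chi_0\|_2^2,\qquad
\overline M_p(T):=\frac1T\int_0^TM_p(t)\,dt .
\]
Thus $M_2$ is the mean square displacement. The first theorem says that it grows like a power of time.

\begin{theo}\label{theo:moments}
Assume {\rm(T)} and {\rm(D)}. Then
\[
\limsup_{t\to\infty}\frac{\log M_2(t)}{\log t}\ge\theta,\qquad
\liminf_{T\to\infty}\frac{\log\overline M_2(T)}{\log T}\ge\frac\theta2 .
\]
More generally, for every $p>2-\theta$ the corresponding limits for $M_p$ and $\overline M_p$ are at least $\theta+\min\{p-2,\frac{p-2}2\}$ and $\frac{p-2+\theta}2$, respectively.
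\end{theo}

The second theorem concerns eigenfunctions. Suppose that the spectrum of $H$ in a bounded open interval $J'\supset J$ is almost surely pure point. Choose, in any measurable way, an orthonormal eigenbasis $(\varphi_j)$ of $\Ran\one_{J'}(H)$ and centers $x_j\in\ZZ^2$. The analogue of the modulus of a Wannier function is the \textbf{mean profile}
\[
w(x):=\sup_{y\in\ZZ^2}\Big(\EE\sum_{j:\,x_j=y}\|\chi_{x+y}\varphi_j\|^2\Big)^{1/2}.
\]
For a translation covariant choice the supremum can be dropped.

\begin{theo}\label{theo:eigen}
Assume {\rm(T)} and {\rm(D)}. For every such eigenbasis, every $\eps>0$ and all large $L$,
\[
\sum_{|x|>L}w(x)^2\ge L^{-2+\theta-\eps}.
\]
In particular, $w(x)=\cO(|x|^{-\alpha})$ forces $\alpha\le2-\theta/2$, and $\langle x\rangle^sw\in\ell^2$ forces $s\le1-\theta/2$. For Cauchy tails these bounds are $\alpha\le7/4$ and $s\le3/4$.
\end{theo}

Wannier functions of a periodic Chern band attain $\alpha=2$ and every $s<1$ \cite{BTY,MPPT}.

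\subsection{Eigenfunction decay and escape probabilities}
Both theorems follow from a lower bound on the probability of traveling a given distance.

\begin{defi}
The \emph{escape probability} at time $t$ and distance $L$ is
\[
\cP(t,L):=\sum_{|x|>L}\EE\|\chi_xe^{-itH}g(H)\chi_0\|_2^2 .
\]
\end{defi}

A function with the Thouless decay has mass of order $L^{-2}$ beyond distance $L$. We gain a factor $t^\theta$ over this value, at every large scale.

\begin{theo}\label{theo:escape}
Assume {\rm(T)} and {\rm(D)}, and let $\eps>0$. For every large integer $L$ there is a time $t\in[L^{1-\eps},L^{2+\eps}]$ such that
\begin{equation}\label{eq:escape}
\cP(t,L)\ge t^\theta L^{-2-\eps}.
\end{equation}
If {\rm(D)} is replaced by the weaker condition $\sqrt\rho\in H^1(\RR)$, the same holds with the lower bound $tL^{-3-\eps}$.
\end{theo}

\begin{rem}\label{rem:light}
The last statement covers Gaussian and smooth compactly supported densities. For these it gives
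\[
\limsup_{t\to\infty}\frac{\log M_p(t)}{\log t}\ge\min\Big\{p-2,\frac{p-1}2\Big\},\qquad p>2,
\]
but no power law for $p=2$.
\end{rem}

We outline the proof, ignoring factors $L^\eps$. The first step is topological. It shows that some wave packet of energy width $1/L$ escapes to distance $L$ with probability $t/L^3$, at a time $t$ between $L$ and $L^2$. Such a packet has mass at most of order $1/L$. Its escape rate is therefore at least the level spacing $L^{-2}$, as in the delocalization criterion of Edwards--Thouless \cite{ET}. This step does not improve on $L^{-2}$, because $t$ might be of order $L$.

The second step shows that the random potential acts as a clock. After averaging, the wave functions at two times of order $t$ do not interfere if the times differ by more than $t^{1-\theta}$. Escape at time $t$ then cannot be confined to an energy window narrower than $t^{\theta-1}$. This multiplies the bound $t/L^3$ by $Lt^{\theta-1}$ and gives \eqref{eq:escape}.

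We do not expect our exponents to be optimal. Scaling theory predicts that the states within $L^{-1/\nu}$ of a critical energy diffuse up to distance $L$, where numerically $\nu\approx2.6$ \cite{SO}. This would give $M_2(t)\approx t^{1-1/(2\nu)}$. The exponent $1/2$ in Theorem \ref{theo:moments} is the value of this prediction at the Harris bound $\nu=1$ \cite{CCFS}. Two problems remain open.

\begin{qu}
Does $M_2$ grow like a power when the single-site law has finite variance?
\end{qu}

\begin{qu}
Is $\cP(t,L)\ge L^{-1-\eps}$ for some $t\le L^{2+\eps}$? This would lower $7/4$ to $3/2$.
\end{qu}

\smallsection{Other related works}
The threshold $s=1$ for periodic Wannier bases is due to Monaco--Panati--Pisante--Teufel \cite{MPPT}. The optimal pointwise rate in dimension three was recently found by Becker--Tao--Yang \cite{BTY3}. Wannier bases without periodicity were studied by Marcelli--Moscolari--Panati \cite{MMP}, Lu--Stubbs \cite{LS} and Bols \cite{Bols}. These works concern the best basis of a spectral subspace rather than an eigenbasis.

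For random Landau Hamiltonians, \cite{GKS} bounds time-averaged moments from below by $T^{p/4-6}$, using the multiscale criterion of Germinet--Klein \cite{GK}. This approach was extended to Chern insulators by Becker--Oltman--Vogel \cite{BOV} and Panati--Rojas-Molina--Rossi \cite{PRR}. We treat only lattice models, and we use no multiscale analysis. We know of no earlier power-law lower bound on the mean square displacement for a quantum Hall or Chern model with an independent random potential.

Several ingredients have precedents. Our local index is a form of the Bott index; see Hastings--Loring \cite{HL} and Loring--Schulz-Baldes \cite{LSB}. Absorbing an energy shift of size $1/L$ into the disorder is the idea of Chayes--Chayes--Fisher--Spencer \cite{CCFS}. Lemma \ref{lem:chain} is modeled on Kolmogorov's chaining argument. The case $t'=0$ of Lemma \ref{lem:clock} follows from Lloyd's formula \cite{Lloyd}, and its proof uses the standard Fock space expansion of an exponential kernel. The gain from dephasing is a quantum counterpart of the O'Donnell--Servedio inequality for decision trees \cite{OS}. A related loss of coherence for forward-only quantum queries was found by Tang--Wright \cite{TW}.

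\smallsection{Notations and conventions}
On $\ZZ^2$ and $\RR^2$, $|x|$ is the maximum norm and $\langle x\rangle=1+|x|$. We write $\Lambda_L(z)=\{x\in\ZZ^2:|x-z|\le L\}$, $\Lambda_L=\Lambda_L(0)$ and $\chi_A=\sum_{x\in A}\chi_x$. The scale $L$ is a positive integer. For operators, $\|\cdot\|_p$ is the Schatten norm. We set $e_t(\lambda)=e^{-it\lambda}$ and normalize the Fourier transform by $\psi=\int\widehat\psi(t)e_t\,dt$. The symbol $\cO(L^{-\infty})$ means $\cO(L^{-N})$ for every $N$. A small number $\delta\in(0,1/10)$ is fixed throughout, and constants may depend on it.

\smallsection{Structure of the paper}
Section \ref{sec:prelim} contains the locality estimates, the local index and the verification of (T) at weak disorder. Section \ref{sec:window} carries out the topological step, and Section \ref{sec:clock} the dephasing step. The three theorems are proved in Section \ref{sec:proofs}.

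\section{Random Hamiltonians and Chern numbers}\label{sec:prelim}

\subsection{Locality and tails}
For a bounded Borel function $\psi$ define
\[
\cT_L(\psi):=\sum_{|x|>L}\EE\|\chi_x\psi(H)\chi_0\|_2^2 ,
\]
so that $\cP(t,L)=\cT_L(ge_t)$. By translation covariance, $\cT_L(\overline\psi)=\cT_L(\psi)$ and
\begin{gather}
\EE\|\chi_A\psi(H)\chi_B\|_2^2\le\min\{|A|,|B|\}\,\cT_L(\psi)\quad\text{if }\dist(A,B)>L,\label{eq:tail1}\\
|\Lambda_L|\,\cT_{4L}(\psi)\le\EE\|(1-\chi_{\Lambda_{3L}})\psi(H)\chi_{\Lambda_L}\|_2^2 .\label{eq:tail2}
\end{gather}
Apply \eqref{eq:tail2} to a product, insert $\chi_{\Lambda_{2L}}+(1-\chi_{\Lambda_{2L}})$ between the factors, and use \eqref{eq:tail1}. Since $|\Lambda_{2L}|\le4|\Lambda_L|$, this gives
\begin{equation}\label{eq:product}
\cT_{4L}(\psi_1\psi_2)\le8\|\psi_2\|_\infty^2\cT_L(\psi_1)+8\|\psi_1\|_\infty^2\cT_L(\psi_2).
\end{equation}
We also use the Wegner estimate, in the form given by rank-one spectral averaging \cite{AW}: for every interval $I$,
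\begin{equation}\label{eq:wegner}
\EE\|\one_I(H)\chi_x\|_2^2\le r\|\rho\|_\infty|I|.
\end{equation}

\begin{defi}
A family of smooth functions $\psi$, depending on $L$, is \emph{slow} if $\psi$ is constant to the left and zero to the right of a fixed compact interval, and $\|\psi^{(k)}\|_\infty\le C_kL^{(1-\delta)k}$ for all $k\ge0$.
\end{defi}

\begin{lemm}\label{lem:local}
Let $H=H_0+V$ and $H'=H_0+V'$, where $V,V'$ are arbitrary real diagonal potentials. Suppose that $\dist(A,B)\ge d\ge1$ and that $V=V'$ within distance $d$ of $B$. Then, with $C_0$ depending only on $H_0$,
\begin{equation}\label{eq:cone}
\|\chi_Ae^{-itH}\chi_B\|+\|(e^{-itH}-e^{-itH'})\chi_B\|\le3C_0|t|\,e^{C_0|t|-d}.
\end{equation}
The same bound holds if $H'$ is the restriction of $H$ to a box containing the $d$-neighborhood of $B$. If $\psi$ is slow and $d\ge L$, then
\[
\|\chi_A\psi(H)\chi_B\|+\|(\psi(H)-\psi(H'))\chi_B\|=\cO(d^{-\infty}).
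\]
In particular, $\cT_L(\psi)=\cO(L^{-\infty})$ for slow $\psi$.
\end{lemm}

\begin{proof}
For $t\ge0$ we have the Dyson expansion
\begin{equation}\label{eq:dyson}
e^{-itH}=\sum_{n\ge0}(-i)^n\int_{s_0+\dots+s_n=t,\ s_j\ge0}e^{-is_nV}H_0\cdots H_0\,e^{-is_0V}\,ds_1\cdots ds_n,
\end{equation}
and similarly for $t<0$. The $n$th term has norm at most $(\|H_0\||t|)^n/n!$. If $r_0$ is the range of $H_0$, the terms with $nr_0<d$ do not contribute to \eqref{eq:cone}. Multiplying the other terms by $e^{nr_0-d}\ge1$ gives \eqref{eq:cone} with $C_0=e^{r_0}\|H_0\|$.

If $\psi$ is slow, then $\psi_M=\psi-\psi(\cdot+M)$ has compact support and converges to $\psi$ boundedly and pointwise as $M\to\infty$. Uniformly in $M$,
\[
|\widehat\psi_M(t)|\le C_kL^{(1-\delta)k}|t|^{-k},\qquad k\ge1 .
\]
In the Fourier integral for $\psi_M$, use \eqref{eq:cone} and $k=1$ for $|t|\le d/(2C_0)$. Use unitarity and large $k$ for the remaining $t$. Finally let $M\to\infty$.
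\end{proof}

\subsection{A local index}\label{sec:index}
Write $x_1+ix_2=se^{i\vartheta}$ and put $s_*=\frac\pi2\min\{s,1\}$. Define
\[
S(x)=\begin{pmatrix}e^{i\vartheta}\sin s_*&-\cos s_*\\ \cos s_*&e^{-i\vartheta}\sin s_*\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \beta=SbS^*-b .
\]
The matrix $S$ is unitary and Lipschitz, with $|\nabla S|\le C\langle x\rangle^{-1}$. The function $\beta$ is supported in the unit disc and $\|\beta\|\le1$. Given a scale $R\ge1$ and $z\in\RR^2$, let $S_z$ and $\beta_z$ be the operators of multiplication by $S((x-z)/R)$ and $\beta((x-z)/R)$ on $\cH\otimes\CC^2$.

For an operator $0\le F\le1$ on $\cH$, which we identify with $F\otimes1$, set
\[
Q=Q_z(F):=b+\tfrac12(F\beta_z+\beta_zF),\qquad q:=\one_{(1/2,\infty)}(Q).
\]
The operators $Q-b$ and $q-b$ have finite rank. The \textbf{local index} $n_z(F)\in\ZZ$ is the index of $b:\Ran q\to\Ran b$. It is constant under norm continuous deformations of $q$ \cite{ASS}. Given a constant $c_0>0$, we call $F$ \emph{admissible at} $z$ if
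\[
\|(F-F^2)\chi_{\Lambda_R(z)}\|+\|[F,\beta_z]\|\le c_0 .
\]

\begin{lemm}\label{lem:index}
The following hold if $c_0$ is a small enough absolute constant.
\begin{enumerate}
\item If $F$ is admissible at every point $z$ of a segment, then $n_z(F)$ is constant on it.
\item If $F$ is admissible at $z$ and $\|(F-F')\chi_{\Lambda_R(z)}\|\le c_0$, then $n_z(F)=n_z(F')$.
\item If $P$ is an orthogonal projection and $[P,S_z]$ is compact with norm at most $c_0/2$, then $P$ is admissible at $z$ and $n_z(P)=\Ch(P)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $b+\beta_z$ is a projection, $b\beta_z+\beta_zb=\beta_z-\beta_z^2$. Hence $Q'=b+F\beta_z$ satisfies
\[
Q'^2-Q'=(F^2-F)\beta_z^2+F[\beta_z,F]\beta_z,\qquad Q-Q'=\tfrac12[\beta_z,F].
\]
For admissible $F$, the spectrum of $Q$ therefore lies within $Cc_0$ of $\{0,1\}$. It does not meet $1/2$ as we move $z$ in (1), or interpolate linearly from $F$ to $F'$ in (2). This proves both statements.

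In (3), $\|[P,\beta_z]\|\le2\|[P,S_z]\|\le c_0$, so $P$ is admissible. Put $Y=PS_zP+1-P$. Commuting $P$ with $S_z$ shows that $Y^*Y-1$, $YY^*-1$ and $YbY^*-Q$ have norm at most $Cc_0$. Thus $\|Yb-qY\|\le Cc_0$, and $qYb+(1-q)Y(1-b)$ is within $Cc_0$ of $Y$. This operator is therefore invertible, so $qYb:\Ran b\to\Ran q$ is an isomorphism. Consequently $n_z(P)$ is the index of $bqYb$ on $\Ran b$. Modulo compact operators,
\[
bqYb=bYb=(PuP+1-P)\,b,
\]
because $q-b$ has finite rank and $(S_z)_{11}-u$ tends to zero at infinity.
\end{proof}

Part (3) applies with high probability on the plateaus. Indeed, (T) implies
\begin{equation}\label{eq:schatten}
\EE\|[P_E,S_0]\|_3\le CR^{-1/3},\qquad E\in I_\pm .
\end{equation}
To see this, decompose the commutator into the diagonals $\sum_x\chi_{x+y}[P_E,S_0]\chi_x$, as in \cite{AG}. The discrete gradient of $S(\cdot/R)$ is $\cO((R+|x|)^{-1})$, so its $\ell^3$ norm is at most $CR^{-1/3}$. Summing along a lattice path gives
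\[
\sum_x\|S((x+y)/R)-S(x/R)\|^3\le C|y|^3/R .
\]
By Jensen's inequality, the expected Schatten $3$-norm of the diagonal indexed by $y$ is at most $C\langle y\rangle^{-10/3}|y|R^{-1/3}$. This is summable over $y\in\ZZ^2$.

\subsection{Weakly disordered Chern insulators}
The next statement shows that (T) and (D) are compatible. It is the standard fractional moment argument of \cite{A,AG}, and it is not used later.

\begin{prop}\label{prop:example}
Suppose that $H_0$ has a spectral gap in which its Fermi projection has non-zero Chern number, and that $\rho$ satisfies {\rm(D)}. Then $H_0+\sigma V$ satisfies {\rm(T)} and {\rm(D)} for all small $\sigma>0$.
\end{prop}

\begin{proof}
Condition (D) is invariant under scaling. Take $I_+$ inside the gap and $I_-$ below the spectrum of $H_0$. Let $G$ and $G^0$ be the resolvents of $H_0+\sigma V$ and $H_0$ at $E+i\eta$, where $E\in I_\pm$ and $\eta\ne0$. Fix $0<s<\frac12\min\{1,a\}$. By (D) and the Cauchy--Schwarz inequality,
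\[
\int\frac{|v|^s\rho(v)}{|v-z|^s}\,dv\le C\langle z\rangle^{-s}\le C'\int\frac{\rho(v)}{|v-z|^s}\,dv,\qquad z\in\CC .
\]
As a function of the entry $v_k$ of $V$, the matrix element $G_{kj}$ has the form $A/(v_k-z)$. The resolvent identity therefore gives
\[
\EE|G_{lj}|^s\le|G^0_{lj}|^s+C\sigma^s\sum_k|G^0_{lk}|^s\,\EE|G_{kj}|^s .
\]
The kernel of $G^0$ decays exponentially by the Combes--Thomas estimate. Iterating, we get $\EE|G_{lj}|^s\le Ce^{-c\,d(l,j)}$ uniformly in $E$, $\eta$ and small $\sigma$, where $d(l,j)$ is the distance between the sites. For $l\neq j$ we have, almost surely,
\[
(P_E)_{lj}=-\frac1{2\pi}\int_\RR G_{lj}\,d\eta,\qquad |G_{lj}|\le C\min\{|\eta|^{-1},\eta^{-2}\}.
\]
Writing $|G_{lj}|=|G_{lj}|^{1-s}|G_{lj}|^s$ gives $\EE|(P_E)_{lj}|\le Ce^{-c\,d(l,j)}$.

Under this bound, $\Ch(P_E)$ is almost surely equal, up to a fixed sign, to
\[
2\pi i\,\EE\tr\chi_0P_E\big[[x_1,P_E],[x_2,P_E]\big];
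\]
see \cite{BES,AG}. As $\sigma\to0$, $P_E$ converges strongly to the Fermi projection of $H_0$, uniformly in $E\in I_\pm$. By dominated convergence, the integer $\Ch(P_E)$ has its unperturbed value for small $\sigma$.
\end{proof}

\section{Escape from a narrow energy window}\label{sec:window}

In this section we assume only (T) and $\sqrt\rho\in H^1(\RR)$. The second condition follows from (D) and implies that $\rho$ is bounded. Fix $\zeta\in C_c^\infty((-5,5);[0,1])$ with $\zeta=1$ on $[-4,4]$, and put
\[
\Delta=L^{-1+2\delta},\qquad \zeta_E(\lambda)=\zeta((\lambda-E)/\Delta).
\]

\begin{prop}\label{prop:window}
For every large $L$ there are $E\in J$ and $t\in[L^{1-\delta},L^{2+4\delta}]$ such that
\[
\cT_L(\zeta_Ee_t)\ge t\,L^{-3-5\delta}.
\]
\end{prop}

For the rest of this section, suppose that this fails along a sequence $L\to\infty$. We shall deduce that $n_-=n_+$. Set
\[
\gamma=L^{-3-5\delta},\qquad R=\lfloor L^{1+\delta}\rfloor,\qquad T=L^{2+3\delta},\qquad h=L^{-1-2\delta}.
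\]
These parameters are chosen so that
\begin{equation}\label{eq:small}
\frac{L\log L}R+\frac{R^2}T+Rh+\frac{R^2\gamma\log^2L}h\longrightarrow0 .
\end{equation}

Fix $E_0\in J$. All estimates below are uniform in $E_0$. For $|t|\le L^{1-\delta}$ the function $\zeta_{E_0}e_t$ is slow. Together with our supposition, this gives $\cT_L(\zeta_{E_0}e_t)\le\gamma|t|+\cO(L^{-\infty})$ for all $|t|\le L^{2+4\delta}$. If $\psi$ is slow, $|\psi|\le1$ and $\psi$ is supported in $[E_0-4\Delta,E_0+4\Delta]$, then $\psi e_t=\psi\cdot\zeta_{E_0}e_t$. By \eqref{eq:product},
\begin{equation}\label{eq:hyp}
\cT_{4L}(\psi e_t)\le8\gamma|t|+\cO(L^{-\infty}),\qquad|t|\le L^{2+4\delta}.
\end{equation}

We first show that the dynamics inside a box of size $R$ hardly depends on the potential outside, even at times far beyond those covered by \eqref{eq:cone}. Let $H,H'$ be random operators on one probability space. We assume that $H$ and $H'+s$ both have the law of the model, for some number $s\in[0,2h]$. Their joint law is arbitrary. For $z\in\ZZ^2$, let $\Omega_z$ be the event that the potentials of $H$ and $H'$ agree on $\Lambda_{3R}(z)$, and write $\chi=\chi_{\Lambda_{2R}(z)}$.

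Let $m=\lceil3\log_2L\rceil$. Choose smooth functions $0\le\psi_0,\dots,\psi_m\le1$ that equal $1$ for $|\lambda-E_0|\le2\Delta$, vanish for $|\lambda-E_0|\ge3\Delta$, and satisfy
\[
\psi_{j+1}\psi_j=\psi_{j+1},\qquad\|\psi_j^{(k)}\|_\infty\le C_k(m/\Delta)^k .
\]
These functions are slow.

\begin{lemm}\label{lem:chain}
For $|t|\le L^{2+4\delta}$,
\[
\EE\Big[\one_{\Omega_z}\big\|\chi\big(\psi_m(H)e^{-itH}-\psi_m(H')e^{-itH'}\big)\chi\big\|_1\Big]\le CR^2\gamma|t|\log L+\cO(L^{-\infty}).
\]
\end{lemm}

\begin{proof}
Put $t_j=2^{j-m}t$ and $W_j=\psi_j(H)e^{-it_jH}$, and define $W_j'$ from $H'$ in the same way. Then
\begin{equation}\label{eq:double}
W_{j+1}=W_j\,\psi_{j+1}(H)\,W_j .
\end{equation}
Let $\Pi_j$ be the projection onto $\Lambda_{R_j}(z)$, where $R_j=2R+6L(m-j)$. For large $L$ we have $R_0+L\le3R$. Set
\[
D_j=\EE\big[\one_{\Omega_z}\|\Pi_j(W_j-W_j')\Pi_j\|_1\big].
\]
The rank of $\Pi_j$ is $\cO(R^2)$, so errors of size $\cO(L^{-\infty})$ in norm give errors of the same size in $D_j$. Since $|t_0|\le1$, Lemma \ref{lem:local} gives $D_0=\cO(L^{-\infty})$.

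Let $\Pi^-$ and $\Pi^+$ project onto the boxes around $z$ of radii $R_{j+1}+4L$ and $R_{j+1}+5L$. Put $B=\Pi^+\psi_{j+1}(H)\Pi_j$. By Lemma \ref{lem:local},
\[
\psi_{j+1}(H)=B+(1-\Pi^+)\psi_{j+1}(H)(1-\Pi^-)+\cO(L^{-\infty}).
\]
On $\Omega_z$ the same formula holds for $H'$, with the same operator $B$. Insert both formulas into \eqref{eq:double}. The terms containing $B$ give
\[
W_jBW_j-W_j'BW_j'=(W_j-W_j')BW_j+W_j'B(W_j-W_j').
\]
Since $B=\Pi_jB\Pi_j$ and $\|B\|\le1$, they contribute at most $2D_j$ to $D_{j+1}$. The other term for $H$ contributes at most
\[
\EE\big[\|\Pi_{j+1}W_j(1-\Pi^+)\|_2\,\|(1-\Pi^-)W_j\Pi_{j+1}\|_2\big]\le CR^2\,\cT_{4L}(\psi_je_{t_j}),
\]
by \eqref{eq:tail1}. For $H'$ we get the same bound with $\psi_j(\cdot-s)$ in place of $\psi_j$. Estimate \eqref{eq:hyp} applies to both functions, so
\[
D_{j+1}\le2D_j+CR^2\gamma|t_j|+\cO(L^{-\infty}).
\]
Since $2^{m-j}t_j=t$ and $2^m\le2L^3$, iteration gives the stated bound for $D_m$.
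\end{proof}

Next we pass from time to energy. Fix a smooth function $0\le f\le1$ with $f=1$ on $(-\infty,-1]$ and $f=0$ on $[1,\infty)$. Define $f_E(\lambda)=f(T(\lambda-E))$, so that $f_E(H)$ is a smoothed Fermi projection.

\begin{lemm}\label{lem:energy}
With $H,H',\Omega_z,\chi$ as above,
\begin{align*}
\int_{|E-E_0|\le\Delta}\cT_{4L}(f_E)\,dE&\le C\gamma\log L,\\
\int_{|E-E_0|\le\Delta}\EE\big[\one_{\Omega_z}\|\chi(f_E(H)-f_E(H'))\chi\|_2^2\big]\,dE&\le CR^2\gamma\log^2L .
\end{align*}
\end{lemm}

\begin{proof}
Write $f(T\lambda)=f(\lambda/\Delta)+\phi(\lambda)$. The function $f((\cdot-E)/\Delta)$ is slow, so it contributes $\cO(L^{-\infty})$ to both integrals. The function $\phi$ is supported in $[-\Delta,\Delta]$. Taking the Fourier transform of $\phi'$, and using $\|\phi\|_{L^1}\le2$, we find
\[
|\widehat\phi(t)|\le C_N\langle t\rangle^{-1}\langle t/T\rangle^{-N}\quad\text{for all }N .
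\]
For $|E-E_0|\le\Delta$ we have
\[
\phi(\cdot-E)=\phi(\cdot-E)\psi_m=\int\widehat\phi(t)\,e^{itE}\,\psi_me_t\,dt .
\]
Plancherel's theorem in $E$, for functions with values in the Hilbert space of random Hilbert--Schmidt operators, gives
\[
\int_{|E-E_0|\le\Delta}\cT_{4L}(\phi(\cdot-E))\,dE\le2\pi\int|\widehat\phi(t)|^2\,\cT_{4L}(\psi_me_t)\,dt .
\]
The times $|t|>L^\delta T=L^{2+4\delta}$ contribute $\cO(L^{-\infty})$. The other times contribute at most $C\gamma\log L$, by \eqref{eq:hyp}. The second estimate follows in the same way from Lemma \ref{lem:chain} and the inequality $\|X\|_2^2\le\|X\|\,\|X\|_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
We use the local index at scale $R$, at points $z$ of the segment from $0$ to $z_1=(7R,0)$.

\emph{Step 1: admissibility.} For $F=f_E(H)$ put
\[
X(F)=\|(F-F^2)\chi_{\Lambda_{10R}}\|_2^2+\sum_{y\in\Lambda_{10R}}\ \sum_{|x-y|>4L}\|\chi_xF\chi_y\|_2^2 .
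\]
By \eqref{eq:wegner},
\begin{equation}\label{eq:EX}
\EE X(F)\le CR^2/T+CR^2\,\cT_{4L}(f_E).
\end{equation}
Tile $\ZZ^2$ by squares of side $4L$. Write $F=F_{\rm near}+F_{\rm far}$, where $F_{\rm near}$ keeps the blocks between equal or neighboring squares. Then $F_{\rm near}$ is a sum of nine operators, each with one block in every row and column. On the two squares belonging to a block, $\beta_z$ is within $CL/R$ of a constant matrix. Hence $\|[F_{\rm near},\beta_z]\|\le CL/R$. The self-adjoint operator $F_{\rm far}$ has entries only where $|x-y|>4L$. Therefore, for every $z$ on the segment,
\[
\|[F,\beta_z]\|\le CL/R+2X(F)^{1/2},\qquad\|(1-\chi_{\Lambda_{2R}(z)})F\chi_{\Lambda_R(z)}\|\le X(F)^{1/2}.
\]
By Lemma \ref{lem:index} there is $c_1>0$ such that, for large $L$:
\begin{itemize}
\item[(a)] if $X(F)\le c_1$, then $n_0(F)=n_{z_1}(F)$;
\item[(b)] if $z\in\{0,z_1\}$ and each of $X(F)$, $X(F')$ and $\|\chi_{\Lambda_{2R}(z)}(F-F')\chi_{\Lambda_{2R}(z)}\|_2^2$ is at most $c_1$, then $n_z(F)=n_z(F')$.
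\end{itemize}

\emph{Step 2: independent samples at nearby energies.} Let $H^1=H_0+V^1$ and $H^3=H_0+V^3$ be independent copies of $H$. Define
\[
p(E,E')=\mathbb P\big(n_0(f_E(H^1))\neq n_0(f_{E'}(H^3))\big).
\]
Fix $s\in[0,2h]$. Since $\sqrt\rho\in H^1$, we have $\|\sqrt\rho-\sqrt{\rho(\cdot-s)}\|_{L^2}^2\le Cs^2$. The squared Hellinger distance is subadditive over products. Hence the laws of $V$ and $V+s$ on $\Lambda_{3R}$ are within $CRh$ in total variation.

Choose $V^2$ on $\Lambda_{3R}$ with the law of $V$, so that $V^2=V^1+s$ there with probability at least $1-CRh$, and so that this pair is independent of $V^3$. Put $V^2=V^3$ outside $\Lambda_{3R}$. Then $H^2=H_0+V^2$ is a third copy of $H$. Consider the equalities
\begin{align*}
n_0(f_E(H^1))&=n_0(f_{E+s}(H^2))=n_{z_1}(f_{E+s}(H^2))\\
&=n_{z_1}(f_{E+s}(H^3))=n_0(f_{E+s}(H^3)).
\end{align*}
The second and fourth are instances of (a). The first is an instance of (b) for the pair $(H^1,H^2-s)$ at $z=0$. The third is an instance of (b) for the pair $(H^2,H^3)$ at $z=z_1$; these two potentials always agree on $\Lambda_{3R}(z_1)$.

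We bound the probability that a hypothesis of (a) or (b) fails by Markov's inequality, and integrate in $E$. As $3h\le\Delta$, we obtain from \eqref{eq:EX}, Lemma \ref{lem:energy} and \eqref{eq:small} that
\begin{equation}\label{eq:agree}
\frac1h\int_{E_0}^{E_0+h}p(E,E+s)\,dE\le C\Big(Rh+\frac{R^2}T+\frac{R^2\gamma\log^2L}h\Big)=o(1),
\end{equation}
uniformly in $E_0\in J$ and $s\in[0,2h]$.

\emph{Step 3: from one plateau to the other.} Let $\nu_{E_0}$ be the law of $n_0(f_E(H))$ when $E$ is uniform in $[E_0,E_0+h]$ and independent of $H$. Independent samples of $\nu_{E_0}$ and $\nu_{E_0+h}$ differ with probability at most
\[
h^{-2}\int_0^{2h}\int_{E_0}^{E_0+h}p(E,E+s)\,dE\,ds=o(1).
\]
For large $L$ we thus have $\sum_n\nu_{E_0}(n)\nu_{E_0+h}(n)\ge0.9$ for all $E_0\in J$. Each of the two laws then has an atom of mass at least $0.9$. The two atoms are at the same integer, since otherwise the sum would be at most $0.2$. This integer therefore stays constant as $E_0$ moves through $J$ in steps of length $h$.

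For $E\in I_\pm$, \eqref{eq:wegner} gives $\EE\|(f_E(H)-P_E)\chi_{\Lambda_R}\|_2^2\le CR^2/T$. By \eqref{eq:schatten} and Lemma \ref{lem:index}, it follows that
\[
n_0(f_E(H))=n_0(P_E)=n_\pm
\]
with probability $1-o(1)$, uniformly in $E\in I_\pm$. So the atom of $\nu_{E_0}$ is at $n_\pm$ whenever $[E_0,E_0+h]\subset I_\pm$. We conclude that $n_-=n_+$, which contradicts (T).
\end{proof}

\section{Dephasing by the random potential}\label{sec:clock}

In this section we bound the averaged interference between wave functions at different times. We begin with an inequality for Cauchy variables. It is independent of the dimension and of the deterministic part of the Hamiltonian.

\begin{lemm}\label{lem:clock}
Let $A$ be a Hermitian $n\times n$ matrix, let $\xi_1,\dots,\xi_n$ be independent standard Cauchy variables, and let $U_t=e^{-it(A+\kappa\diag\xi)}$ with $\kappa>0$. For every unit vector $\varphi$, every matrix $B$ and all $t,t'\ge0$,
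\[
\big|\EE\langle U_{t'}\varphi,BU_t\varphi\rangle\big|\le\|B\|\,e^{-\kappa(\sqrt t-\sqrt{t'})^2}.
\]
\end{lemm}

\begin{proof}
Expand $U_t\varphi$ in powers of $A$ as in \eqref{eq:dyson}, and write each term as a sum over paths in $\{1,\dots,n\}$. Let $\ell_j$ be the total time that a path spends at $j$. We obtain
\[
U_t\varphi=\int e^{-i\kappa\,\xi\cdot\ell}\,m_t(d\ell),
\]
where $m_t$ is a finite $\CC^n$-valued measure on $\{\ell\in[0,\infty)^n:\sum_j\ell_j=t\}$. It depends on neither $\kappa$ nor $\xi$.

Put $y_\ell=(\one_{[0,\ell_j]})_{j=1}^n\in L^2([0,\infty);\CC^n)$, so that $\langle y_{\ell'},y_\ell\rangle=\sum_j\min\{\ell_j,\ell_j'\}$. If $\sum_j\ell_j=t$ and $\sum_j\ell_j'=t'$, then
\[
\EE\,e^{-i\kappa\,\xi\cdot(\ell-\ell')}=e^{-\kappa\sum_j|\ell_j-\ell_j'|}=e^{-\kappa(t+t')}\,e^{2\kappa\langle y_{\ell'},y_\ell\rangle}.
\]
Expand the last exponential, and set $\Psi_t^N=\int y_\ell^{\otimes N}\otimes m_t(d\ell)$. This gives the absolutely convergent series
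\begin{equation}\label{eq:fock}
\EE\langle U_{t'}\varphi,BU_t\varphi\rangle=e^{-\kappa(t+t')}\sum_{N\ge0}\frac{(2\kappa)^N}{N!}\big\langle\Psi_{t'}^N,(1\otimes B)\Psi_t^N\big\rangle .
\end{equation}
Take $B=1$ and $t'=t$. By unitarity the left-hand side equals $1$ for every $\kappa>0$. The vectors $\Psi_t^N$ do not depend on $\kappa$, so comparing power series yields
\[
\|\Psi_t^N\|^2=t^N\qquad\text{for all }N\ge0 .
\]
The Cauchy--Schwarz inequality in each term of \eqref{eq:fock} now gives the bound $\|B\|e^{-\kappa(t+t')+2\kappa\sqrt{tt'}}$.
\end{proof}

To use this under (D), we extract a small Cauchy component from $\rho$. Let $p_\kappa(v)=\kappa/(\pi(v^2+\kappa^2))$ be the Cauchy density of width $\kappa$.

\begin{lemm}\label{lem:deconv}
Assume {\rm(D)}. For every $N\ge1$ and all small $\kappa>0$ there is a real function $\mu\in L^1(\RR)$ such that
\[
\|\rho-\mu*p_\kappa\|_{L^1}\le C_N\kappa^N,\qquad
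\|\mu\|_{L^1}\le\begin{cases}1,&a\le1,\\ 1+C_N\kappa^{a/(a-1)},&a>1.\end{cases}
\]
\end{lemm}

\begin{proof}
Convolution with $p_\kappa$ is the operator $e^{-\kappa|D|}$, where
\[
|D|\psi(v)=\frac1{2\pi}\int_\RR\frac{2\psi(v)-\psi(v+y)-\psi(v-y)}{y^2}\,dy .
\]
Even powers of $|D|$ are derivatives, up to sign. For odd powers, apply the formula to a derivative of $\rho$ and split the integral at $|y|=1$. Condition (D) gives
\[
\big||D|^k\rho(v)\big|\le C_k\big(\rho+\rho*\langle\cdot\rangle^{-2}\big)(v)\le C_k'\big(\rho(v)+\langle v\rangle^{-2}\big).
\]
In particular $|D|^k\rho$ is integrable, with integral zero if $k\ge1$. Set
\[
\mu=\sum_{k<N}\frac{\kappa^k}{k!}|D|^k\rho .
\]
Differentiating $e^{-\kappa|D|}\mu$ in $\kappa$ shows that
\[
\rho-\mu*p_\kappa=\int_0^\kappa\frac{s^{N-1}}{(N-1)!}\,e^{-s|D|}|D|^N\rho\,ds,
\]
which proves the first bound.

Next, $\int\mu=1$, and $\mu(v)\ge\frac12\rho(v)-C_N\kappa\langle v\rangle^{-2}$ for small $\kappa$. If $a\le1$, then $\mu\ge0$. If $a>1$, then $\mu$ is negative only where $\langle v\rangle\ge c_N\kappa^{-1/(a-1)}$. Its negative part then has integral at most $C_N\kappa^{1+1/(a-1)}$.
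\end{proof}

\begin{prop}\label{prop:dephase}
Assume {\rm(D)}. As $t\to\infty$,
\[
\EE\tr\big(\chi_0e^{it_2H}Be^{-it_1H}\chi_0\big)=\cO(t^{-\infty}),
\]
uniformly over deterministic operators $B$ with $\|B\|\le1$ and over times $t_1,t_2\in[0,2t]$ with $|t_1-t_2|\ge t^{1-\theta+\delta}$.
\end{prop}

\begin{proof}
By \eqref{eq:cone}, we may restrict $H$ and $B$ to the box of radius $(2C_0+1)t$, with an error $\cO(te^{-t})$. The trace becomes a function $\Phi$ of $n\le Ct^2$ entries of $V$, and $|\Phi|\le r$.

Apply Lemma \ref{lem:deconv} with $\kappa=t^{2\theta-1-\delta}$ and $N>2/\delta$. We have $\kappa\le t^{-\delta}$. If $a>1$, then $2\theta-1=-2(a-1)/a$, and so $\kappa^{a/(a-1)}\le t^{-2}$. In all cases
\[
\|\mu^{\otimes n}\|_{L^1}\le C_N,\qquad
\|\rho^{\otimes n}-(\mu*p_\kappa)^{\otimes n}\|_{L^1}\le(1+C_N\kappa^N)^n-1\le C_N'\,t^{2-\delta N}.
\]
For fixed $v\in\RR^n$, apply Lemma \ref{lem:clock} with $A$ equal to the restriction of $H_0$ plus $\diag v$. Since
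\[
\kappa(\sqrt{t_1}-\sqrt{t_2})^2\ge\frac{\kappa|t_1-t_2|^2}{8t}\ge\frac{t^\delta}8,
\]
we get $|\EE\,\Phi(v+\kappa\xi)|\le re^{-t^\delta/8}$. Integrating in $v$ against $\mu^{\otimes n}$ gives
\[
\Big|\int\Phi\,\rho^{\otimes n}\Big|\le C_N\big(e^{-t^\delta/8}+t^{2-\delta N}\big).
\]
The claim follows because $N$ is arbitrary.
\end{proof}

\section{Growth of moments and decay of eigenfunctions}\label{sec:proofs}

We now combine Propositions \ref{prop:window} and \ref{prop:dephase}.

\begin{proof}[Proof of Theorem \ref{theo:escape}]
Take $\delta\le\eps/10$, and under (D) take also $\delta<\theta$. Let $E$ and $t$ be given by Proposition \ref{prop:window}. Regard
\[
\Phi_s=(1-\chi_{\Lambda_L})\,e^{-isH}g(H)\chi_0
\]
as a vector in the Hilbert space with inner product $\langle X,Y\rangle=\EE\tr X^*Y$. Then $\|\Phi_s\|^2=\cP(s,L)$. For large $L$ we have $\zeta_Eg=\zeta_E$. Moreover $|\widehat{\zeta_E}(s)|\le C_N\Delta\langle\Delta s\rangle^{-N}$ and $\Delta t\ge L^\delta$. Therefore
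\begin{equation}\label{eq:gram}
tL^{-3-5\delta}\le\cT_L(\zeta_Ee_t)=\Big\|\int_{|s|\le t/2}\widehat{\zeta_E}(s)\,\Phi_{t+s}\,ds\Big\|^2+\cO(L^{-\infty}).
\end{equation}
Let $t_*$ maximize $\cP(\cdot,L)$ on $[t/2,3t/2]$. For large $L$ this interval lies in $[L^{1-\eps},L^{2+\eps}]$. Since $\|\widehat{\zeta_E}\|_{L^1}\le C$, \eqref{eq:gram} gives $\cP(t_*,L)\ge c\,tL^{-3-5\delta}$. This proves the last statement of the theorem.

Now assume (D), and put $\tau=t^{1-\theta+\delta}\le t$. We claim that
\begin{equation}\label{eq:orth}
\langle\Phi_{t+s'},\Phi_{t+s}\rangle=\cO(L^{-\infty})\qquad\text{if }|s|,|s'|\le t/2\text{ and }|s-s'|\ge2\tau .
\end{equation}
For $g=1$ this is Proposition \ref{prop:dephase} with $B=1-\chi_{\Lambda_L}$. For $g\in C_c^\infty$, write $g(H)=\int\widehat g(\sigma)e^{-i\sigma H}d\sigma$ in both factors. The range $|\sigma|>\tau/2$ contributes $\cO(L^{-\infty})$. In the remaining range the two times lie in $[0,2t]$ and differ by at least $\tau$, so the proposition applies again.

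Expand the square in \eqref{eq:gram} and use \eqref{eq:orth}. Up to $\cO(L^{-\infty})$, the result is at most
\[
4\tau\,\|\widehat{\zeta_E}\|_{L^\infty}\|\widehat{\zeta_E}\|_{L^1}\,\cP(t_*,L)\le C\tau\Delta\,\cP(t_*,L).
\]
Hence
\[
\cP(t_*,L)\ge c\,\frac{tL^{-3-5\delta}}{\tau\Delta}=c\,t^{\theta-\delta}L^{-2-7\delta}.
\]
Since $t\le L^{2.4}$ and $t_*\le3t/2$, this is at least $t_*^\theta L^{-2-10\delta}$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:moments}]
At the time given by Theorem \ref{theo:escape},
\[
M_p(t)\ge L^p\,\cP(t,L)\ge t^\theta L^{p-2-\eps},\qquad t^{1/(2+\eps)}\le L\le t^{1/(1-\eps)} .
\]
Letting $L\to\infty$ and then $\eps\to0$ gives the upper limits. The same computation with the bound $tL^{-3-\eps}$ proves Remark \ref{rem:light}.

For the time averages, put $L=\lfloor T^{1/(2+2\eps)}\rfloor$. Apply Theorem \ref{theo:escape} with the cutoff $g^2$ at distance $4L$. For large $T$ we get a time $t\in[0,T/2]$ with
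\[
\cT_{4L}(g^2e_t)\ge cL^{-2+\theta-2\eps}.
\]
For every $s$ we have $g^2e_t=(ge_{t+s})(\overline{ge_s})$. By \eqref{eq:product},
\[
\cT_{4L}(g^2e_t)\le C\big(\cP(t+s,L)+\cP(s,L)\big)\le CL^{-p}\big(M_p(t+s)+M_p(s)\big).
\]
Averaging over $s\in[0,T/2]$ yields $\overline M_p(T)\ge cL^{p-2+\theta-2\eps}$ for all large $T$. As $\eps$ is arbitrary, the lower limits follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:eigen}]
Choose $g\in C_c^\infty(J';[0,1])$ with $g=1$ near $J$. Then
\[
e^{-itH}g(H)=\sum_jc_j\,\varphi_j\langle\varphi_j,\cdot\rangle,\qquad|c_j|\le1 .
\]
Split the sum according to whether $x_j\in\Lambda_{2L}$. By orthonormality,
\[
\|(1-\chi_{\Lambda_{3L}})e^{-itH}g(H)\chi_{\Lambda_L}\|_2^2\le2\sum_{x_j\in\Lambda_{2L}}\|(1-\chi_{\Lambda_{3L}})\varphi_j\|^2+2\sum_{x_j\notin\Lambda_{2L}}\|\chi_{\Lambda_L}\varphi_j\|^2 .
\]
The expectation of the right-hand side is at most $2(|\Lambda_{2L}|+|\Lambda_L|)\sum_{|x|>L}w(x)^2$. By \eqref{eq:tail2},
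\[
\cP(t,4L)\le10\sum_{|x|>L}w(x)^2\qquad\text{for all }t .
\]
By Theorem \ref{theo:escape} with $\eps/2$ in place of $\eps$, the left-hand side is at least $cL^{-2+\theta-3\eps/4}$ at some time. This proves the lower bound.

If $w=\cO(|x|^{-\alpha})$ with $\alpha>1$, the tail sum is $\cO(L^{2-2\alpha})$. If $\langle x\rangle^sw\in\ell^2$ with $s>0$, it is $\cO(L^{-2s})$. Comparing with the lower bound gives $\alpha\le2-\theta/2$ and $s\le1-\theta/2$.
\end{proof}

\end{document}
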